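\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[a4paper,textwidth=446pt]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\f}{\mathfrak f}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\Lie}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{\bf $E_7$ and $E_8$ generalised diffeomorphisms as hamiltonian flows and the Kaluza-Klein monopole Wess-Zumino term from AKSZ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct dg-symplectic manifolds of degrees 9 (M-theory) and 8 (type IIB) on which the $E_7$ generalised Lie derivative is a derived Poisson bracket. Their body is the tangent bundle of spacetime, where the dual graviton is an ordinary differential form. Generalised vectors enter their hamiltonians with one derivative, and we prove that this cannot be avoided. The same manifolds reproduce the connection-free tensor hierarchy through its last module. The degree 9 manifold also realises the $E_8$ generalised diffeomorphisms, ancillary transformations included.

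In eleven dimensions, the master equation for a twist built from the metric and 4-form is equivalent to the full bosonic supergravity equations. The AKSZ model gives a Wess-Zumino term for the dual graviton, which reduces to that of the Kaluza-Klein monopole given a circle symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we extend the dg-symplectic description of exceptional generalised geometry past the point where the dual graviton appears, and then identify the brane that comes with the extension.

Arvanitakis \cite{A18} showed that the generalised vectors of M-theory for $E_{d\leq6}$, and of type IIB for $E_{d\leq 5}$, are the functions of degree $p-1$ on dg-symplectic manifolds of degrees $p=6$ and $p=4$. Up to a conventional sign the generalised Lie derivative is
\be
\label{derived}
L_AA'=\big((\Theta,A),A'\big)\,,\qquad (\Theta,\Theta)=0\,.
\ee
Functions of lower degree give part of the tensor hierarchy, fluxes deform $\Theta$, and the AKSZ models \cite{AKSZ} give the M5- and D3-brane Wess-Zumino (WZ) terms. M-theory $E_7$ and type IIB $E_6$ were left open there, as was the question of which brane $E_7$ should describe.

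The construction has since been carried to type IIA \cite{AMT}, current algebras \cite{A21} and wrapped branes \cite{AT}. Osten \cite{Osten} made it duality-covariant for $d\leq4$, met difficulties at $E_6$, and left $E_7$ and $E_8$ open. For $E_7$ there are $L_\infty$-algebras \cite{CP18} and Y-algebroids \cite{HMVW}, and for $E_8$ a Leibniz algebra \cite{HS18} and a covariant worldline model \cite{OO}. To our knowledge no dg-symplectic manifold has been given for either.

The obstacle is the mixed-symmetry component $\tau\in T^\star M\otimes\Lambda^7T^\star M$. We regard it as the 8-form $dk^\mu\tau_\mu$ on the total space of $TM$, with fibre coordinates $k^\mu$. This leads to one manifold for M-theory and one for type IIB, each defined for $M$ of any dimension (Proposition \ref{construction}). We prove the following about them.
\begin{enumerate}
\item The derived bracket is the $E_d$ generalised Lie derivative for all $d\leq7$, in both M-theory and type IIB (Proposition \ref{e7}). The function representing $A$ depends on the first derivatives of $A$. For $E_7$ no faithful representation without derivatives exists, in any degree (Proposition \ref{nogo}).
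\item For $\dim M=8$ the M-theory manifold gives the $E_8$ Leibniz algebra, modulo the 92 parameters that never appear in a generalised Lie derivative (Proposition \ref{e8}). An auxiliary factor restores those as well.
\item For $\dim M=11$ the master equation produces the source term of the Einstein equation (Proposition \ref{einstein}).
\item For $3\leq d\leq6$ we obtain all of $R_1,\dots,R_{8-d}$ with their products and differential (Proposition \ref{hierarchy}). The match in \cite{A18} ends at $R_{7-d}$ for M-theory and $R_{6-d}$ for type IIB.
\item The AKSZ model reduces to the WZ term of the Kaluza-Klein monopole (Proposition \ref{kk}).
\end{enumerate}

Several ingredients are borrowed. The gauge algebras we start from are those of \cite{CJLP}. Without its dual graviton part, our differential graded Lie algebra (dgLa) is of the kind studied in \cite{Baraglia,LRU}. The cocycle that extends it is a graded relative of the 1-form-valued current algebra cocycles of Neeb and Wagemann \cite{NW}. Symplectic forms made from an invariant pairing and an invertible derivation appear in \cite{BBM}. That the dual graviton needs a St\"uckelberg partner, and that the Einstein equation can then be read as an integrability condition, is known from \cite{BH,BdRH,Beyond}.

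\subsection{The $E_7$ generalised Lie derivatives}

Let $M$ be oriented and of dimension $m$, where $m=d$ for M-theory and $m=d-1$ for type IIB. We write $T=TM$ and $\Lambda^q=\Lambda^qT^\star M$, and omit wedges. For forms of total degree $m+1$, $j\alpha\,\beta\in T^\star\otimes\Lambda^m$ has components $(\iota_\mu\alpha)\beta$.

In M-theory, an $E_7$ generalised vector $A=(v,\omega,\sigma,\tau)$ is a section of $E=T\oplus\Lambda^2\oplus\Lambda^5\oplus(T^\star\otimes\Lambda^7)$, and \cite[(3.7)]{CSW}
\be
\label{LM}
\begin{split}
L_AA'={}&\Lie_vv'+(\Lie_v\omega'-\iota_{v'}d\omega)+(\Lie_v\sigma'-\iota_{v'}d\sigma-\omega'd\omega)\\
&+(\Lie_v\tau'-j\sigma'\,d\omega-j\omega'\,d\sigma)\,.
\end{split}
\ee
In type IIB, $A=(v,\lambda^i,\rho,\sigma^i,\tau)$ is a section of $E=T\oplus2\Lambda^1\oplus\Lambda^3\oplus2\Lambda^5\oplus(T^\star\otimes\Lambda^6)$, with $i$ an $SL(2)$ index, and \cite[appendix E.2]{AW}
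\be
\label{LB}
\begin{split}
L_AA'={}&\Lie_vv'+(\Lie_v\lambda'^i-\iota_{v'}d\lambda^i)+(\Lie_v\rho'-\iota_{v'}d\rho+\varepsilon_{il}d\lambda^i\lambda'^l)\\
&+(\Lie_v\sigma'^i-\iota_{v'}d\sigma^i+d\rho\,\lambda'^i-d\lambda^i\rho')\\
&+(\Lie_v\tau'+j\rho'\,d\rho+\varepsilon_{il}\,j\sigma'^i\,d\lambda^l-\varepsilon_{il}\,j\lambda'^i\,d\sigma^l)\,.
\end{split}
\ee
For $d<7$ one drops the forms that vanish for dimensional reasons.

\section{The dg-symplectic geometry of the dual graviton}

Let $(x^\mu,k^\mu)$ be coordinates on $TM$. Forms on $M$ are pulled back to $TM$ without comment. A form on $TM$ is \emph{linear} if it reads $k^\mu\alpha_\mu+dk^\mu\beta_\mu$, with $\alpha_\mu,\beta_\mu$ forms on $M$. The coefficient $\beta_\mu$ is a tensor, which we call the \emph{symbol}. Every form $\alpha$ on $M$ has a linear \emph{tangent lift}
\be
\dot\alpha=k^\mu\partial_\mu\alpha+dk^\mu\iota_\mu\alpha\,.
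\ee
Vector fields on $M$ act on $TM$ through their complete lifts, and we keep the notation $\iota_v,\Lie_v$ for these. We need two facts, proved in appendix \ref{app}. First, the dot is a derivation that commutes with $d$, $\iota_v$ and $\Lie_v$. Second, every linear form $u$ is uniquely
\be
\label{split}
u=k^\mu y_\mu+d(k^\mu\beta_\mu)\,,
\ee
where $\beta$ is the symbol of $u$ and $y$ is the symbol of $du$.

\begin{definition}
A \emph{gauge algebra of degree $p$} is a finite-dimensional graded Lie algebra $\h$ in degrees $-1,\dots,1-p$, with a nondegenerate pairing $\la\,,\ra:\h\otimes\h\to\mathbb Rz$, where $\deg z=-p$. The pairing preserves degree, is graded symmetric, and obeys $\la[a,b],c\ra=\la a,[b,c]\ra$.
\end{definition}

Let $D$ act as $q/p$ on elements of degree $-q$. It is an invertible derivation of $\h$, and
\be
\label{D}
\la Da,b\ra+\la a,Db\ra=\la a,b\ra\,.
\ee
Take a second copy $\epsilon\h$ of $\h$ and put $\f=\h\oplus\epsilon\h\oplus\mathbb Rz$. Here $\h$ is a subalgebra, $z$ is central, $[\epsilon\h,\epsilon\h]=0$, and
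\be
\label{f}
[a,\epsilon b]=\epsilon[a,b]-\la Da,b\ra\,,\qquad[\epsilon a,b]=\epsilon[a,b]+\la a,Db\ra\,.
\ee
The Jacobi identity says that the first formula is a representation of $\h$. Only its $z$-component needs checking, and that is
\[
\la Da,[a',b]\ra-(-1)^{aa'}\la Da',[a,b]\ra=\la[Da,a']+[a,Da'],b\ra=\la D[a,a'],b\ra\,.
\]

To each basis element $e$ of $\f$ assign a coordinate $\hat e$ of degree $p+\deg e$, with Poisson brackets $(\hat e,\hat e')=\widehat{[e,e']}$. The coordinate $\hat z$ is central and has degree zero, so we may set $\hat z=1$. Call the resulting graded Poisson manifold $\mathcal O$, and define
\be
\boxed{\cM=T^\star[p]T[1](TM)\times\mathcal O\,.}
\ee
A vector field $V$ on $T[1](TM)$ gives a function $\hat V$, linear in the momenta, with $(\hat V,\alpha)=V\alpha$ for $\alpha\in\Omega(TM)$. We take $\Theta_0=\hat d$.

Finally, extend the bracket and pairing of $\h$ to $\h$-valued forms by the Koszul rule, so that $[\alpha e,\beta e']=(-1)^{e\beta}\alpha\beta[e,e']$. Let $\g$ be the graded vector space of sums
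\[
X=\iota_v+\Lie_w+a+tz\,,\qquad a\in\Omega(M)\otimes\h\,,\quad t\text{ a linear form}\,,
\]
with $\deg\iota_v=-1$ and $\deg\Lie_w=0$. For $a=a^Ie_I$ we set
\be
\label{hat}
\hat X=\widehat{\iota_v}+\widehat{\Lie_w}+a^I\hat e_I+\dot a^I\widehat{\epsilon e_I}+t\,.
\ee

\begin{prop}
\label{construction}
$(\cM,\Theta_0)$ is a non-negatively graded dg-symplectic manifold of degree $p$. The map \eqref{hat} is injective, and its image is closed under the Poisson bracket and $(\Theta_0,-)$. The dgLa structure induced on $\g$ is as follows. The differential is $d$ on forms, and $d\iota_v=\Lie_v$. The elements $\iota_v,\Lie_v$ obey the Cartan relations and act on forms as usual. The elements $tz$ commute with all forms, and
\be
\label{cocycle}
[a,b]_\g=[a,b]+c(a,b)\,,\qquad c(a,b)=\la\dot a,Db\ra-\la Da,\dot b\ra\,.
\ee
\end{prop}
\begin{proof}
The coordinates of $\mathcal O$ have degrees between $1$ and $p-1$, so nondegeneracy need only be checked at the origin. There the Poisson matrix pairs $\epsilon\h$ with $\h$ through $\la\,\cdot\,,D\,\cdot\,\ra$, which is nondegenerate. Also $(\Theta_0,\Theta_0)=\widehat{[d,d]}=0$.

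By the Leibniz rule, $V+\alpha e\mapsto\hat V+\alpha\hat e$ embeds the graded Lie algebra ${\rm Vect}(T[1](TM))\ltimes(\Omega(TM)\otimes\f)$ in $C^\infty(\cM)$. Formula \eqref{hat} is this embedding, with $a$ replaced by $a+\epsilon\dot a$. The replacement commutes with $d,\iota_v,\Lie_v$, and these operators preserve linear forms. Since the dot is a derivation, \eqref{f} gives
\[
[a+\epsilon\dot a,b+\epsilon\dot b]=[a,b]+\epsilon[a,b]^{\textstyle\cdot}+c(a,b)\,,
\]
and $c(a,b)$ is a linear form times $z$.
\end{proof}

From \eqref{D} we get two more expressions for the cocycle:
\be
\label{c2}
c(a,b)=\la\dot a,b\ra-\la Da,b\ra^{\textstyle\cdot}=\la a,Db\ra^{\textstyle\cdot}-\la a,\dot b\ra\,.
\ee
Elements $A=\iota_v+a+tz$ of $\g^{-1}$ give functions of degree $p-1$. Their derived bracket \eqref{derived} is
\be
\label{general}
[dA,A']_\g=\iota_{[v,v']}+\big(\Lie_va'-\iota_{v'}da+[da,a']\big)+(\Lie_vt'-\iota_{v'}dt)z+c(da,a')\,.
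\ee

\subsection{M-theory and type IIB}

For M-theory take $p=9$ and generators $e_3,e_6$ of degrees $-3,-6$, with
\be
[e_3,e_3]=-e_6\,,\qquad\la e_3,e_6\ra=z\,;\qquad a=\omega e_3+\sigma e_6\,.
\ee
For type IIB take $p=8$ and generators $e_i,e,f_i$ of degrees $-2,-4,-6$, with
\be
\begin{gathered}
{}[e_i,e_l]=\varepsilon_{il}e\,,\qquad[e,e_i]=f_i\,,\qquad\la e,e\ra=-z\,,\qquad\la f_i,e_l\ra=-\varepsilon_{il}z\,;\\
a=\lambda^ie_i+\rho e+\sigma^if_i\,.
\end{gathered}
\ee
Unlisted brackets vanish. The one nontrivial Jacobi identity, for three $e_i$, holds because $i$ takes two values. Invariance only concerns the triples $(e_3,e_3,e_3)$ and $(e,e_i,e_l)$, where it is immediate.

\begin{prop}
\label{e7}
For $m\leq p-2$, setting $t=dk^\mu\tau_\mu$ identifies $\g^{-1}$ with $\Gamma(E)$, and
\be
\big((\Theta_0,\hat A),\hat A'\big)=\widehat{L_AA'}
\ee
with $L_AA'$ given by \eqref{LM} for M-theory and by \eqref{LB} for type IIB.
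\end{prop}
\begin{proof}
There are no $(p-1)$-forms on $M$. Hence a linear $(p-1)$-form $t$ is determined by its symbol $\tau$, and $dt=0$. The symbol of $\Lie_vt'$ is $\Lie_v\tau'$. For the same reason $\la da,Da'\ra=0$, so \eqref{c2} gives
\[
c(da,a')=-\la\dot a',da\ra=-dk^\mu\la\iota_\mu a',da\ra\,.
\]
For M-theory we then have
\[
[da,a']=-\omega'd\omega\,e_6\,,\qquad-\la\iota_\mu a',da\ra=-(\iota_\mu\sigma'\,d\omega+\iota_\mu\omega'\,d\sigma)z\,,
\]
and for type IIB
\begin{align*}
[da,a']&=\varepsilon_{il}d\lambda^i\lambda'^le+(d\rho\,\lambda'^i-d\lambda^i\rho')f_i\,,\\
-\la\iota_\mu a',da\ra&=(\iota_\mu\rho'\,d\rho+\varepsilon_{il}\iota_\mu\sigma'^i\,d\lambda^l-\varepsilon_{il}\iota_\mu\lambda'^i\,d\sigma^l)z\,.
\end{align*}
Substitution in \eqref{general} gives \eqref{LM} and \eqref{LB}.
\end{proof}

The M-theory manifold has simple Darboux coordinates. The nonzero brackets of $\f$ are
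\[
[e_3,e_3]=-e_6\,,\quad[\epsilon e_3,e_3]=-\epsilon e_6\,,\quad[\epsilon e_3,e_6]=\tfrac23z\,,\quad[\epsilon e_6,e_3]=\tfrac13z\,.
\]
Take $\zeta,\eta$ of degree 3 and $P_\zeta,P_\eta$ of degree 6, with $(P_\zeta,\zeta)=(P_\eta,\eta)=1$. These brackets are then solved by
\be
\label{darboux}
\hat e_3=P_\zeta-\tfrac13\zeta\eta\,,\qquad\widehat{\epsilon e_3}=P_\eta\,,\qquad\hat e_6=\tfrac23\eta\,,\qquad\widehat{\epsilon e_6}=-\tfrac13\zeta\,.
\ee
So $\cM=T^\star[9]\big(T[1](TM)\times\mathbb R^2[3]\big)$, and an $E_7$ generalised vector is the degree 8 function
\be
\boxed{\hat A=\widehat{\iota_v}+\omega\big(P_\zeta-\tfrac13\zeta\eta\big)+\dot\omega P_\eta+\tfrac23\sigma\eta-\tfrac13\dot\sigma\zeta+dk^\mu\tau_\mu\,.}
\ee

\subsection{Why a derivative is needed}
\label{sec:why}

Unlike its counterpart in \cite{A18}, the map $A\mapsto\hat A$ is not $C^\infty(M)$-linear. This is forced. The reason is the known fact that the symmetric part of the $E_7$ bracket is not a total derivative \cite{HS7,HMVW}, which we sharpen as follows.

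\begin{prop}
\label{nogo}
Let $E$ be either $E_7$ generalised tangent bundle. Let $(\cM',\Theta')$ be any non-negatively graded dg-symplectic manifold of degree $p'$ whose body has a smooth map to $M$. Suppose $\phi:\Gamma(E)\to C^\infty_{p'-1}(\cM')$ is $C^\infty(M)$-linear and $\phi(L_AA')=((\Theta',\phi A),\phi A')$. Then $\phi(\tau)=0$ for every section $\tau$ of $T^\star\otimes\Lambda^m$.
\end{prop}
\begin{proof}
For $f\in C^\infty(M)$ the bracket $(f,\phi A)$ has degree $-1$, so it vanishes. Thus $(\phi A,\phi A')$ is $C^\infty(M)$-bilinear. Put $s(A,A')=L_AA'+L_{A'}A$. The Jacobi identity gives $\phi(s(A,A'))=(\Theta',(\phi A,\phi A'))$, so $\phi$ kills $s(fA,A')-s(A,fA')$.

By Proposition \ref{e7}, $s(A,A')=d[A,A']_\g$. Equations \eqref{cocycle} and \eqref{D} then give
\[
s(fa,a')-s(a,fa')=d\big(\dot f\la a,a'\ra\big)=dk^\mu\partial_\mu f\,\la a,a'\ra\,.
\]
The tensors $df\otimes\la a,a'\ra$ span $T^\star\otimes\Lambda^m$ at each point.
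\end{proof}

Once derivatives are allowed, the bracket \emph{alone} also has a tautological realisation, a graded version of the embedding of Kinyon and Weinstein \cite{KW}. Regard $A$ as a linear function $\ell_A$ on $E^\star[p-2]$, and $L_A$ as a vector field $\xi_A$ there. On $T^\star[p]T[1](E^\star[p-2])$, with hamiltonian $\hat d$, put
\be
\label{taut}
A\mapsto\widehat{\iota_{\xi_A}}+d\ell_A\,.
\ee
The differential of this function generates $\Lie_{\xi_A}$, so \eqref{derived} holds. But here $L_A$ is part of the input, and every closed $\omega$ is sent to an exact function.

By contrast, \eqref{hat} uses only $\h$ and its pairing, and it retains de Rham classes. Indeed, set $k$, $dk$ and the momenta of $T[1](TM)$ to zero, and keep the terms linear in the $\hat e_I$. This is a chain map $C^\infty(\cM)\to\Omega(M)\otimes\h$ that sends $\hat X$ to $a$.

\subsection{$E_8$}

Let $m=8$, and work in a coordinate patch. Under $GL(8)$ the algebra $\mathfrak e_8$ has levels $-3,\dots,3$. The non-negative levels form the parabolic subalgebra
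\[
\p=\mathfrak{gl}(8)\oplus\n\,,\qquad\n=\Lambda^3\oplus\Lambda^6\oplus(T^\star\otimes\Lambda^8)\,,
\]
where $\n$ is generated by $\Lambda^3$. The generalised tangent bundle is $E=\Lambda^8\otimes\mathfrak e_8$, and its lowest level is $T$.

We recall \cite[section 3]{HS18}, specialised to the M-theory section. Parameters are pairs $\Upsilon=(U,\Sigma)$, where $U\in\Gamma(E)$ has vector part $v$ and the ancillary parameter $\Sigma$ lies in level 3 of $\mathfrak e_8$. They act on $E$ by
\be
\label{L8}
L_\Upsilon=v^\mu\partial_\mu+\partial_\mu v^\mu+{\rm ad}\big(S(dx^\mu,\partial_\mu U)+\Sigma\big)\,.
\ee
Here $S(\xi,U)$ is the bracket of $U$ with the level 3 element determined by $\xi\in T^\star$, normalised so that $L_{(v,0)}=\Lie_v$. There is a Leibniz product $\Upsilon\circ\Upsilon'$ whose first component is $L_\Upsilon U'$, and $[L_\Upsilon,L_{\Upsilon'}]=L_{\Upsilon\circ\Upsilon'}$.

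\begin{prop}
\label{e8}
There is a surjection $\Phi$ from the $E_8$ Leibniz algebra onto $\g^{-1}$ with
\be
\Phi(\Upsilon\circ\Upsilon')=[d\Phi(\Upsilon),\Phi(\Upsilon')]_\g\,.
\ee
Its kernel consists of the pairs $(U,0)$ with $U\in\Gamma(\Lambda^8\otimes\n)$. The Lie algebra of the operators $L_\Upsilon$ is isomorphic to $d\g^{-1}$, so it acts faithfully on $\cM$ by hamiltonian vector fields.
\end{prop}
\begin{proof}
We suppress $z$. Linear 9-forms are determined by their symbols. So $\g^0$ consists of the $\Lie_v$ and of the sections $b+C$ of a bundle of nilpotent Lie algebras, where $b=b_3e_3+b_6e_6$ and $C\in T^\star\otimes\Lambda^8$. By \eqref{c2}, $c(b,b')$ has symbol $\la\iota_\mu b,b'\ra$. The brackets $\Lambda^3\otimes\Lambda^3\to\Lambda^6$ and $\Lambda^3\otimes\Lambda^6\to T^\star\otimes\Lambda^8$ are therefore nonzero. Such $GL(8)$-equivariant maps are unique up to scale, so we may identify this bundle with $\n$. Then $\g^0$ acts faithfully on $E$.

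\emph{Step 1: the module.} Replacing $t$ by its symbol $\tau$ maps $\g^{-1}$ onto the sections of $\bar E=T\oplus\Lambda^2\oplus\Lambda^5\oplus(T^\star\otimes\Lambda^7)$. The action of $\g^0$ descends, with $\Lie_v$ acting as the Lie derivative and $\n$ acting fibrewise:
\[
b\cdot(v,a,\tau)=\big(0,\,-\iota_vb+[b,a],\,\text{symbol of }c(b,a)\big)\,,\qquad C\cdot(v,a,\tau)=(0,0,\iota_vC_\mu)\,.
\]
Let $r\in\mathfrak{gl}(8)$ act on forms as $r^\mu{}_\nu dx^\nu\iota_\mu$. Define $B:\bar E\otimes\p\to\Lambda^8$ by
\[
B(A,r+b+C)=\tau(r)+\la b,a\ra+v^\mu C_\mu\,,\qquad\tau(r)=r^\mu{}_\nu dx^\nu\tau_\mu+({\rm tr}\,r)\,dx^\mu\tau_\mu\,.
\]
This pairing is nondegenerate and $GL(8)$-equivariant. We claim that $B(X\cdot A,X')+B(A,[X,X'])=0$ for $X\in\n$ and $X'\in\p$. Both terms vanish except in three cases.
\begin{itemize}
\item $(X,X')=(C,r)$. For $\tau_\mu=\iota_vC_\mu$ we have $dx^\nu\tau_\mu=v^\nu C_\mu$. So $\tau(r)=v^\mu(r\cdot C)_\mu$, which cancels the second term.
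\item $(X,X')=(b,r)$ with $b$ a $q$-form. By \eqref{c2} the symbol $\tau$ of $c(b,a)$ obeys
\[
dx^\nu\tau_\mu=\la dx^\nu\iota_\mu b,a\ra-\tfrac q9\delta^\nu_\mu\la b,a\ra\,.
\]
The trace is $(q-\tfrac{8q}9)\la b,a\ra=\tfrac q9\la b,a\ra$. So $\tau(r)=\la r\cdot b,a\ra$, which cancels the second term.
\item $(X,X')=(b,b')$. The sum is $-\la b',\iota_vb\ra+\la b',[b,a]\ra+\la[b,b'],a\ra+\la\iota_vb,b'\ra=0$.
\end{itemize}
Hence $\bar E\cong\Lambda^8\otimes\p^\star$ as $\p$-modules. The Killing form identifies $\p^\star$ with $\mathfrak e_8/\n$, so $\bar E\cong E/(\Lambda^8\otimes\n)$. We scale this isomorphism to be the identity on $T$, and write $(v,a,\tau)$ for the image of $U$.

\emph{Step 2: the operator.} Level 3 is central in $\n$. Therefore $S(\xi,\cdot)$ kills $\Lambda^8\otimes\n$ and is $\n$-equivariant. From $L_{(v,0)}=\Lie_v$ we read off $S(\xi,v)=\xi\,\iota_v\in\mathfrak{gl}(8)$. Equivariance gives $S(\xi,-\iota_vb)=[b,\xi\,\iota_v]=-\xi\,\iota_vb$. The $\iota_vb$ span $\Lambda^2\oplus\Lambda^5$, so $S(\xi,a)=\xi a$. Thus \eqref{L8} is the action of
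\[
\Lie_v+da+C\in\g^0\,,\qquad C=\Sigma+S(dx^\mu,\partial_\mu\tau)\,.
\]

\emph{Step 3: the map.} By \eqref{split} there is a unique linear 8-form $t$ with symbol $\tau$ such that $dt$ has symbol $C$. Put $\Phi(\Upsilon)=\iota_v+a+t$. This is onto, it has the stated kernel, and $d\Phi(\Upsilon)=L_\Upsilon$.

Again by \eqref{split}, an element of $\g^{-1}$ is determined by its image in $\bar E$ and its differential. For both $\Phi(\Upsilon\circ\Upsilon')$ and $[d\Phi(\Upsilon),\Phi(\Upsilon')]_\g$, the image is that of $L_\Upsilon U'$ and the differential is $[L_\Upsilon,L_{\Upsilon'}]$.
\end{proof}

The 92 components in the kernel are absent from \eqref{L8}. To represent them too, take the product of $\cM$ with $T^\star[9]T[1](E^\star[7])$ and add $\widehat{\iota_{\xi_\Upsilon}}+d\ell_U$ to $\widehat{\Phi(\Upsilon)}$, as in \eqref{taut}. Each summand turns $\circ$ into the derived bracket. Their sum is injective, since $d\ell_U$ determines $U$ and $\Phi(\Upsilon)$ then determines $\Sigma$.

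\subsection{Twists, Bianchi identities, and the Einstein equation}

A general element of $\g^1$ is $F+Yz$, with $F\in\Omega(M)\otimes\h$ and $Y$ a linear $(p+1)$-form. For $\Theta=\Theta_0+\hat F+Y$, Proposition \ref{construction} turns the master equation into the Maurer-Cartan equation of $\g$:
\be
\label{MC}
(\Theta,\Theta)=0\iff dF+\tfrac12[F,F]=0\,,\quad dYz+\la\dot F,DF\ra=0\,.
\ee
For $m\leq p-2$ the second equation is empty. The derived bracket is then \eqref{general} with $da$ replaced by $da+\iota_vF+[F,a]$, which is the flux-twisted generalised Lie derivative.

For M-theory in any dimension, put $F=F_4e_3-F_7e_6$. Then \eqref{MC} reads
\be
\label{MCM}
\boxed{dF_4=0\,,\qquad dF_7+\tfrac12F_4F_4=0\,,\qquad dY+\tfrac23\dot F_4F_7-\tfrac13F_4\dot F_7=0\,.}
\ee
The first two are the equations of \cite{A18}. Given these, the left-hand side of the third is a closed linear form, so by \eqref{split} it vanishes exactly when its symbol does. With $Y=k^\mu y_\mu+d(k^\mu\beta_\mu)$ this says
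\be
\label{y}
y_\mu+\tfrac23\iota_\mu F_4\,F_7-\tfrac13F_4\,\iota_\mu F_7=0\,,
\ee
and $\beta$ is unconstrained.

\begin{prop}
\label{einstein}
Let $m=11$, and let $g$ be a metric with Ricci tensor $R_{\mu\nu}$. Set $F_7=\star F_4$ and $y_\mu=-2R_{\mu\nu}\star dx^\nu$. Then $(\Theta,\Theta)=0$ if and only if $(g,F_4)$ solves the bosonic equations of eleven-dimensional supergravity.
\end{prop}
\begin{proof}
The first two equations of \eqref{MCM} are the Bianchi identity and field equation of $F_4$. With $\alpha\star\beta=(\alpha\cdot\beta)\,{\rm vol}$ we have $dx^\nu\iota_\mu F_4\star F_4=(\iota_\mu F_4\cdot\iota^\nu F_4)\,{\rm vol}$. Applying the derivation $dx^\nu\iota_\mu$ to the top form $F_4\star F_4$ then gives
\[
dx^\nu F_4\,\iota_\mu{\star F_4}=\big(\delta_\mu^\nu\,F_4\cdot F_4-\iota_\mu F_4\cdot\iota^\nu F_4\big){\rm vol}\,.
\]
The wedge of \eqref{y} with $dx^\nu$ is therefore
\[
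R_{\mu\nu}=\tfrac12\iota_\mu F_4\cdot\iota_\nu F_4-\tfrac16g_{\mu\nu}F_4\cdot F_4=\tfrac1{12}F_{\mu\rho\sigma\lambda}F_\nu{}^{\rho\sigma\lambda}-\tfrac1{144}g_{\mu\nu}F_{\rho\sigma\lambda\kappa}F^{\rho\sigma\lambda\kappa}\,,
\]
which is the Einstein equation.
\end{proof}

The identification of $y$ with the Ricci tensor is an input, just as $F_7=\star F_4$ is. The output is the trace-reversed stress tensor, whose coefficients $\frac23$ and $\frac13$ are the eigenvalues of $D$.

\section{$L_\infty$ and the end of the tensor hierarchy}

The negative part of any dgLa carries an $L_\infty$-structure built from its bracket and differential \cite{Getzler,FM}. By Proposition \ref{construction}, $\g^{<0}$ is an $L_\infty$-subalgebra of the one canonically associated to $\cM$. We now compare it with the connection-free tensor hierarchy $R_1\leftarrow R_2\leftarrow\dots\leftarrow R_{8-d}$, whose modules have the following dimensions:
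\be
\label{dims}
\begin{array}{c|cccc}
d&3&4&5&6\\\hline
\dim R_n&6,3,2,3,6&10,5,5,10&16,10,16&27,27
\end{array}
\ee

We use two known facts. First, the $R_n$ with their products $\bullet$ are the lowest levels of the graded Lie algebra generated by an odd copy of $R_1$, subject only to the vanishing of the highest irreducible component $W\subset S^2R_1$ \cite{CP15}. Second, with suitable normalisations $L_A$ is a derivation of $\bullet$, and for $B$ in $R_n$ with $2\leq n<8-d$ \cite{Wang}
\be
\label{magic}
\hat\partial(A\bullet A')=L_AA'+L_{A'}A\,,\qquad\hat\partial(A\bullet B)=L_AB-A\bullet\hat\partial B\,.
\ee

\begin{prop}
\label{hierarchy}
Let $3\leq d\leq6$. For both M-theory and type IIB, $\g^{-n}\cong\Gamma(R_n)$ for all $1\leq n\leq8-d$. In this range the Poisson bracket is $\bullet$ and $(\Theta_0,-)$ is $\hat\partial$.
\end{prop}
\begin{proof}
In this range $p-n\geq m+1$. So linear $(p-n)$-forms vanish unless $n=8-d$, when they are determined by a symbol in $T^\star\otimes\Lambda^m$. The symbol of $c$ contains no derivatives. Hence the $\g^{-n}$ are sections of vector bundles $G_n$, and both their brackets and the action of the forms in $\g^0$ are fibrewise. By Proposition \ref{e7}, these forms act on $G_1=R_1$ as the nilpotent subalgebra $\n\subset\mathfrak e_d$ of shifts of the potentials.

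The bracket $S^2G_1\to G_2$ is $\n$-equivariant and vanishes on $S^2T$. The irreducible module $W$ is generated under $\n$ by its lowest level, which is $S^2T$. So the bracket vanishes on $W$, and we get maps $R_n\to G_n$ that take $\bullet$ to the bracket.

These maps are onto, because $G_n=[G_1,G_{n-1}]$. Indeed, a form of less than top degree is a sum of contractions $[\iota_v,\cdot\,]$. For $n\geq2$, top forms multiply only $z$ or a generator in $[\h,\h]$. They are obtained by bracketing with $\omega e_3$, or with $\lambda^ie_i$; for $z$ one uses \eqref{c2}.

The rank of $G_n$ is $m\delta_{n,1}+m\delta_{n,8-d}$ plus
\[
\tbinom m{3-n}+\tbinom m{6-n}\quad\text{(M-theory)}\,,\qquad2\tbinom m{2-n}+\tbinom m{4-n}+2\tbinom m{6-n}\quad\text{(type IIB)}\,.
\]
Both agree with \eqref{dims}, so the maps are isomorphisms.

Finally, $[dA,\cdot\,]_\g$ and $L_A$ are derivations that agree on $R_1$, hence on every $R_n$. The Leibniz rule then says that $d$ obeys \eqref{magic}. Every section of $R_{n+1}$ is a sum of products $A\bullet B$, so $d=\hat\partial$ by induction.
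\end{proof}

For example, the M-theory $\overline{\mathbf{27}}$ of $E_6$ is $\Lambda^1\oplus\Lambda^4\oplus(T^\star\otimes\Lambda^6)$. Its last summand, which is missing in \cite{A18}, consists of linear 7-forms. One step further on, $\g^{d-9}$ contains the forms $k^\mu y_\mu z$ with $y\in T^\star\otimes\Lambda^m$, on which $d$ acts algebraically. This is the position and role of the first ancillary field of exceptional field theory \cite{HS7,CP18}.

\section{The topological field theory and the monopole Wess-Zumino term}

We return to M-theory. In the coordinates \eqref{darboux} the twisted hamiltonian is $\Theta=\hat Q+I_{10}$, where
\be
\label{I}
Q=d+F_4\frac\partial{\partial\zeta}+\dot F_4\frac\partial{\partial\eta}\,,\qquad I_{10}=Y+\tfrac13\dot F_7\zeta-\tfrac23F_7\eta-\tfrac13F_4\zeta\eta\,.
\ee
The master equation says $Q^2=0$ and $QI_{10}=0$.

The AKSZ model lives on a 10-manifold $\Sigma_{10}$. We drop the ghosts and use the tautological symplectic potential of the cotangent bundle $\cM$. Every momentum is then a Lagrange multiplier. Eliminating the momenta leaves a map $(x,k):\Sigma_{10}\to TM$ and two worldvolume 3-forms, with
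\be
\label{S}
-S=\int_{\Sigma_{10}}I_{10}\,,\qquad d\zeta=F_4\,,\quad d\eta=\dot F_4\,.
\ee

\subsection{The dual graviton coupling}

Suppose there are potentials with $dC_3=F_4$ and $dC_6=F_7+\frac12F_4C_3$. Evaluating $I_{10}$ at $\zeta=C_3$, $\eta=\dot C_3$ gives a closed linear form. By \eqref{split} it equals $d\mathcal C_9$ for a linear form
\[
\mathcal C_9=dk^\mu C_{8,\mu}+k^\mu B_{9,\mu}\,.
\]
Its components have the index structure of the dual graviton and its St\"uckelberg partner \cite{BH}.

The general solution of the constraints in \eqref{S} is $\zeta=C_3+h$, $\eta=\dot C_3+h'$ with $h,h'$ closed. Substituting $F_7=dC_6-\frac12F_4C_3$ gives
\[
I_{10}-d\mathcal C_9=\tfrac13d\dot C_6\,h-\tfrac23dC_6\,h'+\tfrac16(F_4\dot C_3-C_3\dot F_4)h-\tfrac13F_4hh'\,.
\]
Every term is exact, so
\be
\boxed{-S=\int_{\partial\Sigma_{10}}\mathcal C_9+\tfrac13\dot C_6h-\tfrac23C_6h'+\tfrac16C_3\dot C_3h-\tfrac13C_3hh'\,.}
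\ee
This is a WZ term for a brane moving in $TM$. No isometry has been assumed.

\subsection{The Kaluza-Klein monopole}

The monopole exists in backgrounds with a circle symmetry, and its WZ term is the eleven-dimensional form of that of the D6-brane \cite{BEL}. We recover it by wrapping, in the spirit of \cite{AT}.

Let $M\to N$ be a principal circle bundle with generator $K$ of period 1 and connection $\theta$. Let $F_4$, $F_7$ and $\beta$ be invariant. Define forms on $N$ by
\be
G_2=-d\theta\,,\quad H=\iota_KF_4\,,\quad G_4=F_4-\theta H\,,\quad G_6=\iota_KF_7\,,\quad G_8=\iota_K(K^\mu\beta_\mu)\,.
\ee
Equations \eqref{MCM} give the type IIA Bianchi identities $dH=0$, $dG_4=HG_2$ and $dG_6=HG_4$. If we regard $K$ as a map $M\to TM$, then \eqref{y} gives
\[
\iota_KK^\ast Y=\big(\tfrac23+\tfrac13\big)HG_6-dG_8\,.
\]
So the remaining identity $dG_8=HG_6$ says that $K^\ast Y$ is horizontal. The choice $\beta_\mu=\theta_\mu\theta G_8$ realises any given $G_8$, and we take it to be the RR 8-form.

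Given a map $\Sigma_8\to N$, let $\Sigma_9$ be the pulled-back circle bundle. Put $\Sigma_{10}=[0,1]\times\Sigma_9$ and map it to $TM$ by $k=rK$, where $r\in[0,1]$. For invariant $\alpha$ the lift $\dot\alpha$ pulls back to $r\Lie_K\alpha+dr\,\iota_K\alpha=dr\,\iota_K\alpha$. Take
\be
\label{ansatz}
\zeta=\zeta_0+\theta\cF\,,\qquad\eta=dr\,\cF\,,
\ee
with $\zeta_0$ and $\cF$ forms on $\Sigma_8$. The constraints in \eqref{S} become
\be
\label{constraints}
d\cF=-H\,,\qquad d\zeta_0=G_4+G_2\cF\,.
\ee
The first makes $\cF$ the gauge-invariant field strength of a D-brane.

\begin{prop}
\label{kk}
On the configurations \eqref{ansatz},
\be
\boxed{-S=\int_{\Sigma_8}\Big(G_8+G_6\cF+\tfrac12G_4\cF^2+\tfrac16G_2\cF^3\Big)-\tfrac16\int_{\partial\Sigma_8}\zeta_0\cF^2\,.}
\ee
\end{prop}
\begin{proof}
Terms without $dr$ are 10-forms on $\Sigma_9$ and vanish. What remains of \eqref{I} is
\[
I_{10}=dr\big(K^\mu\beta_\mu+\tfrac13G_6\zeta+\tfrac23F_7\cF+\tfrac13F_4\zeta\cF\big)\,.
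\]
Integrating over $r$ and the circle amounts to applying $\iota_K$ to the parenthesis. This gives
\[
G_8+G_6\cF+\tfrac13(H\zeta\cF+F_4\cF^2)=G_8+G_6\cF+\tfrac13(H\zeta_0\cF+G_4\cF^2)\,,
\]
because the two terms containing $\theta$ cancel. By \eqref{constraints},
\[
2H\zeta_0\cF=G_4\cF^2+G_2\cF^3-d(\zeta_0\cF^2)\,,
\]
and the result follows.
\end{proof}

The first integrand is the 8-form part of $(\sum_qG_q)e^{\cF}$. It defines the WZ term of a D6-brane with worldvolume $\partial\Sigma_8$ \cite{GHT}, without curvature corrections. The second term involves only gauge-invariant worldvolume field strengths, and a local counterterm removes it.

\section{Discussion}

The whole construction used the gauge algebra of the form fields and the pairing between electric and magnetic potentials. That pairing has degree 9 in eleven dimensions and 8 in ten, and these are the degrees of our symplectic forms. It was anticipated in \cite{A18} that $E_7$ would involve a degree above 6, with the M9-brane offered as a candidate. The degree we find is indeed higher, but the brane is the Kaluza-Klein monopole. Two of the nine worldvolume directions are used up by the isometry circle and the tangent fibre above it.

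Generalised vectors are now a proper subspace of the functions of degree $p-1$. Proposition \ref{nogo} shows that no non-negatively graded manifold can restore the identification of \cite{A18} for $E_7$.

Some questions remain. As in \cite{A18}, $E_d$-covariance is not manifest. We treated $E_8$ only on the M-theory section, because type IIB would also require the 8-form potentials and their duals, the $SL(2)$ scalars. For the same reason we have not included the $sl(2)$ twist of \cite{A18}. Beyond $R_{8-d}$ the algebra $\g$ omits the mixed-symmetry fields above the dual graviton, which couple to exotic branes. A natural next step is to replace $TM$ by bundles of multivectors and compare with the worldvolume theories proposed in \cite{OO}. Finally, we have derived only the WZ term. The boundary conditions that would produce the kinetic term of the monopole are still to be found.

\appendix
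\section{Conventions and linear forms}
\label{app}

We use the Poisson bracket conventions of \cite[appendix A]{A18}. The bracket has degree $-p$ and obeys $(f,g)=-(-1)^{(f+p)(g+p)}(g,f)$, and $(f,-)$ is a derivation of degree $\deg f-p$. Lowering all degrees by $p$ therefore makes $C^\infty(\cM)$ a graded Lie algebra. On a shifted cotangent bundle $(\hat V,\hat W)=\widehat{[V,W]}$. For $\alpha,\beta\in\Omega(TM)$ the Leibniz rule gives $(\alpha\hat e,\beta\hat e')=(-1)^{e\beta}\alpha\beta(\hat e,\hat e')$, which is the Koszul rule used in the text. Our $\Theta$ has the opposite sign to that of \cite{A18}, so that $(\Theta_0,-)$ is $+d$ on forms.

Tangent lifts and linear forms are standard; see \cite{BC}. For completeness we prove the two facts we used.

The dot is the unique degree zero derivation $\Omega(M)\to\Omega(TM)$ that sends $f$ to $k^\mu\partial_\mu f$ and commutes with $d$. The complete lift of $v$ is $v^\mu\partial/\partial x^\mu+\dot v^\mu\partial/\partial k^\mu$. It generates the derivative of the flow of $v$. Hence lifting preserves Lie brackets, and $\Lie_v$ commutes with the dot. The derivations $\alpha\mapsto\iota_v\dot\alpha$ and $\alpha\mapsto(\iota_v\alpha)^{\textstyle\cdot}$ both kill functions and both send $df$ to $(vf)^{\textstyle\cdot}$, so they are equal.

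Linear forms are those with $\Lie_{\mathcal E}u=u$ for $\mathcal E=k^\mu\partial/\partial k^\mu$. Complete lifts commute with $\mathcal E$, so $d$, $\iota_v$ and $\Lie_v$ preserve linearity. If $\beta$ is the symbol of $u$ then $\iota_{\mathcal E}u=k^\mu\beta_\mu$, which shows that $\beta$ is a tensor. Cartan's formula $u=\iota_{\mathcal E}du+d\iota_{\mathcal E}u$ is \eqref{split}. Conversely, the right-hand side of \eqref{split} has symbol $\beta$ and its differential has symbol $y$, for any tensors $\beta$ and $y$. This proves uniqueness.

\end{document}
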